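# Resolvent estimates for non-self-adjoint operators via Lipschitz weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjöstrand proved that the resolvent of a non-self-adjoint $h$-pseudodifferential operator exists, with an explicit bound, within any distance $\mathcal O((h\ln\frac1h)^{k/(k+1)})$ of a boundary point of finite type $k$ of the range of the principal symbol. We give a short real-variable proof, which treats non-trapping boundary points at the same time. It consists of one integration by parts against an explicit Lipschitz weight, obtained by averaging the truncated real part of the symbol.

**Résumé.** Nous donnons une démonstration courte des estimations de résolvante de Sjöstrand au bord de l'image du symbole principal. Elle repose sur une intégration par parties avec un poids lipschitzien explicite.

**Contents.** 1. Introduction. 2. Lipschitz weights on the transform side. 3. Averaging along the Hamilton flow. 4. The resolvent estimates. 5. An example.

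## 1 Introduction

Let $P$ be an $h$-pseudodifferential operator with complex principal symbol $p$. Away from the range of $p$, its resolvent stays bounded as $h\to0$. Inside the range, the quasi-modes of Hörmander and Davies typically make it larger than every power of $1/h$ (see [Da, DSZ]). We are concerned with the transition between these two regimes.

Dencker, Sjöstrand and Zworski [DSZ] studied two kinds of boundary points. Around non-trapping points they found spectrum-free discs of radius $\mathcal O(h\ln\frac1h)$. At points of finite type $k$ they bounded the resolvent by $\mathcal O(h^{-k/(k+1)})$, using the Weyl–Hörmander calculus. In the second case Sjöstrand [Sj] reached the radius $\mathcal O((h\ln\frac1h)^{k/(k+1)})$, which Bordeaux Montrieux had found for a model with $k=2$ (see also [BM, Sj09]). Xiong [Xi] has since treated non-trapping points for Gevrey symbols.

The only proof known to us of the full finite type result is that of [Sj]. It constructs $e^{-tP/h}$ microlocally as a Fourier integral operator with complex phase, and controls it by deforming I-Lagrangian manifolds according to a Hamilton–Jacobi equation. The proof below needs none of these constructions. It also needs no almost holomorphic extensions, exotic symbol classes or preparation theorem.

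We work in either of the two settings of [Sj].

* $X=\mathbf R^n$, and $P$ has Weyl symbol in $p+hS(m)$. Here $m\ge1$ is an order function, $p\in S(m)$, and $|p-w_0|\ge m/C$ for some $w_0\in\mathbf C$.
* $X$ is a compact manifold, and $P$ has symbol in $p+hS^{m-1}_{1,0}$. Here $m>0$, $p\in S^m_{1,0}$, and $|p|\ge\langle\xi\rangle^m/C$ for large $|\xi|$.

Write $\Sigma(p)$ for the closure of the range of $p$, and $\Sigma_\infty(p)$ for its set of limit values at infinity. We fix
$$z_0\in\partial\Sigma(p)\setminus\Sigma_\infty(p),\qquad K=p^{-1}(z_0),\qquad\text{and assume } dp\ne0\text{ on }K.$$
The set $K$ is compact. Since $z_0$ is a boundary point, $p$ is not a submersion at any $\rho\in K$. Hence $e^{-i\theta(\rho)}dp(\rho)$ is real for some $\theta(\rho)\in\mathbf R$, unique modulo $\pi$. In both theorems below,
$$\delta=1\ \text{ in case (A)},\qquad \delta=\frac k{k+1}\ \text{ in case (B)}.$$

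**Theorem 1.1** ([DSZ, Sj]). *Assume one of the following.*

*(A) For no $\rho\in K$ does $K$ contain the maximal integral curve of $H_{\Re(e^{-i\theta(\rho)}p)}$ through $\rho$.*

*(B) For some $k\ge1$, the functions $H_p^j\bar p$, $1\le j\le k$, have no common zero on $K$.*

*Then there is $C_0>0$ with the following property. For every $C_1>0$, and $h$ small enough depending on $C_1$, the resolvent exists for $|z-z_0|<C_1(h\ln\frac1h)^\delta$, and*
$$\|(z-P)^{-1}\|\le\frac{C_0}{h^\delta}\exp\Big(\frac{C_0}h|z-z_0|^{1/\delta}\Big).\tag{1.1}$$

**Theorem 1.2** ([DSZ, Sj]). *Let $z_0\in i\mathbf R$ and $\Re p\ge0$ near $K$. Assume one of the following.*

*(A) Every maximal integral curve of $H_{\Im p}$ that meets $K$ also meets $\{\Re p>0\}$.*

*(B) For some $k\ge1$, the functions $H^j_{\Im p}\Re p$, $1\le j\le k$, have no common zero on $K$.*

*Then, with the same quantifiers, the resolvent exists for*
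$$|\Im(z-z_0)|<1/C_0,\qquad -1/C_0<\Re z<C_1(h\ln\tfrac1h)^\delta,$$
*and*
$$\|(z-P)^{-1}\|\le\begin{cases}C_0/|\Re z|,&\Re z\le-h^\delta,\\[2pt] C_0h^{-\delta}\exp\big(C_0(\Re z)_+^{1/\delta}/h\big),&\Re z\ge-h^\delta.\end{cases}\tag{1.2}$$

Formula (1.2) corrects two misprints in the arXiv version of [Sj], as explained in Section 5.

Here is the idea of the proof. Multiplying $P-z_0$ by a bounded operator, we arrange that its symbol is $b+ia$ with $b\ge0$. We measure the Gaussian wave packet transform of $u$ with a weight $e^{-G/h}$. An integration by parts then bounds the real part of the operator from below by $b/2+H_aG-\mathcal O(h)$. We take
$$G=\epsilon\int_0^\tau\Big(1-\frac t\tau\Big)\big(\min(b,\mu)-\mu\big)\circ\exp(tH_a)\,dt.\tag{1.3}$$
In case (B), with $\epsilon=1/2$ and $\mu=\tau^k$, this gives
$$b/2+H_aG\ge\tau^k/C,\qquad G=\mathcal O(\tau^{k+1}),\qquad\nabla G=\mathcal O(\tau^{1+k/2}).$$
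We thus gain $\tau^k$ at the cost of a factor $e^{C\tau^{k+1}/h}$, which is (1.1). The point is that $|\nabla G|$ is smaller than $\sqrt h$ by a power of $h$, even when $\tau^{k+1}$ is a large multiple of $h\ln\frac1h$. The weight is therefore almost constant across each wave packet, and Schur's test controls the errors.

The ingredients have a history. Weighted estimates on the transform side go back to [HeSj, Sj90] (see also [Ma1]), and their unweighted form to [CF]. Weights of size $h\ln\frac1h$ for smooth symbols appear in [Ma2, DSZ]. Bounded weights, and their construction by averaging a truncated real part, are used for double characteristics in [HSS, HHS, HP], and recently in [Mal]. The reduction by a multiplier comes from [DSZ]. Our contribution is to combine the scales in (1.3) with an estimate that asks only for a Lipschitz bound on $G$.

Let $\Psi^0$ denote the operators with symbol in $S(1)$, respectively $S^0_{1,0}$. We say that $L$ has principal symbol $\ell$ if $L-\mathrm{Op}(\ell)\in h\Psi^0$. We use only the following facts from the calculus [DiSj, Zw].

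* Operators in $\Psi^0$ are uniformly bounded on $L^2$, and are $\mathcal O(h^\infty)$ between cutoffs with separated supports.
* Principal symbols are invariantly defined and multiply under composition.
* For small $h$, ellipticity implies that $C_0^\infty(X)$ is a core for $P$ and for $P^*$, whose principal symbol is $\bar p$.

We also use the elementary inequality
$$|\nabla b|\le C\sqrt b\tag{1.4}$$
for non-negative functions with bounded second derivatives.

## 2 Lipschitz weights on the transform side

Fix $0<\gamma<1/2$. A real Lipschitz function $G=G_h$ on $T^*X$, supported in a fixed compact set, is called *admissible* if, for some constant $M$,
$$|G|\le Mh\ln\tfrac1h,\qquad|\nabla G|\le Mh^{\frac12+\gamma}.\tag{2.1}$$
Throughout, $h$ is small depending on $M$, but **constants denoted by $C$ do not depend on $M$, $G$ or $h$**.

**Proposition 2.1.** *For every admissible $G$ there is a scalar product $(\cdot|\cdot)_G$ on $L^2(X)$ such that*
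$$C^{-1}e^{-\sup|G|/h}\|u\|\le\|u\|_G\le Ce^{\sup|G|/h}\|u\|,\tag{2.2}$$
*and such that the following hold, uniformly for symbols in bounded sets.*

*(i) If $R\in\Psi^0$, then $\|Ru\|_G\le C\|u\|_G$.*

*(ii) Let $L\in\Psi^0$ have principal symbol $\ell=b+ia$, with $a$ real and $b\ge0$. If $b/2+H_aG\ge\lambda$ almost everywhere, for a constant $\lambda\le1/4$, then*
$$\Re(Lu|u)_G\ge(\lambda-Ch)\|u\|_G^2.$$

We begin with $X=\mathbf R^n$. For $\rho=(x,\xi)$ put
$$U_\rho f(y)=h^{-n/4}e^{i\xi\cdot(y-x)/h}f\Big(\frac{y-x}{\sqrt h}\Big),\qquad\phi(y)=\pi^{-n/4}e^{-y^2/2},\qquad\phi_\rho=U_\rho\phi.$$
Let $d\rho=(2\pi h)^{-n}dx\,d\xi$. By Plancherel's formula, $Tu(\rho)=(u|\phi_\rho)$ is an isometry into $L^2(d\rho)$. We define
$$\|u\|_G=\|e^{-G/h}Tu\|_{L^2(d\rho)},$$
which satisfies (2.2).

**Lemma 2.2.** *If $(f_\rho)$ is a bounded measurable family in $\mathcal S(\mathbf R^n)$, then the kernel*
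$$|(U_\rho f_\rho|\phi_{\rho'})|\,e^{|G(\rho)-G(\rho')|/h}$$
*defines an operator of norm at most $C$ on $L^2(d\rho)$. Consequently,*
$$\|e^{-G(\rho)/h}(u|U_\rho f_\rho)\|_{L^2(d\rho)}\le C\|u\|_G.\tag{2.3}$$

**Proof.** Let $d=|\rho-\rho'|/\sqrt h$. For every $N$,
$$|(U_\rho f_\rho|\phi_{\rho'})|=\Big|\int e^{i(\xi-\xi')\cdot s/\sqrt h}f_\rho(s)\,\phi\Big(s+\frac{x-x'}{\sqrt h}\Big)ds\Big|\le C_N\langle d\rangle^{-N}.$$
If $d\le h^{-\gamma/2}$, then $|G(\rho)-G(\rho')|/h\le Mh^\gamma d\le1$. Otherwise,
$$e^{|G(\rho)-G(\rho')|/h}\le h^{-2M}\le h\,d^{(4M+2)/\gamma}.$$
So the kernel is at most $(C+\mathcal O_M(h))\langle d\rangle^{-2n-1}$, and Schur's test applies. Finally, (2.3) follows from $(u|U_\rho f_\rho)=\int Tu(\rho')(\phi_{\rho'}|U_\rho f_\rho)\,d\rho'$. $\square$

**Proof of Proposition 2.1 on $\mathbf R^n$.** If $R$ has $h$-Weyl symbol $r$, then $U_\rho^{-1}R^*U_\rho$ is the Weyl quantization, with $h=1$, of $Z\mapsto\bar r(\rho+\sqrt hZ)$. Thus $R^*\phi_\rho=U_\rho f_\rho$ with $f_\rho$ bounded in $\mathcal S$, and (2.3) gives (i).

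For (ii) we may assume, by (i), that $L=\mathrm{Op}(\ell)$, and by density that $u\in\mathcal S$. Expand $\bar\ell(\rho+\sqrt hZ)$ to first order in $Z$. The remainder and all its $Z$-derivatives are $\mathcal O(h\langle Z\rangle^2)$. Since $(hD_y-\xi)\phi_\rho=i(y-x)\phi_\rho$, we obtain
$$TLu=\ell v+(\ell'_x-i\ell'_\xi)\cdot Y+h(u|U_\rho f_\rho),\qquad v=Tu,\quad Y=(u|(y-x)\phi_\rho),$$
with a new bounded family $f_\rho$ in $\mathcal S$.

Differentiating $\phi_\rho$ gives $h\partial_xv=i\xi v+Y$ and $h\partial_\xi v=-iY$. Hence $Y\bar v=\frac h2(\partial_x+i\partial_\xi)|v|^2$, and
$$\Re(\bar v\,TLu)=b|v|^2+\frac h2(H_a+\nabla b\cdot\nabla)|v|^2+h\Re\big(\bar v\,(u|U_\rho f_\rho)\big).$$
Multiply by $e^{-2G/h}$ and integrate. Integrating by parts in the middle term and using (2.3) for the last one, we get
$$\Re(Lu|u)_G\ge\int(b+H_aG+\nabla b\cdot\nabla G-Ch)\,|v|^2e^{-2G/h}d\rho.$$
Since $|\nabla G|\le\sqrt h$, (1.4) gives $|\nabla b\cdot\nabla G|\le b/2+Ch$. This proves (ii). $\square$

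**Proof of Proposition 2.1 on a compact manifold.** Take finitely many charts $X_j$ and cutoffs $\chi_j,\chi_j',\chi_j''\in C_0^\infty(X_j;[0,1])$. We require that $\sum\chi_j=1$, that $\chi_j'=1$ near $\operatorname{supp}\chi_j$, and that $\chi_j''=1$ near $\operatorname{supp}\chi_j'$. In coordinates, $G_j=\chi_j''G$ is admissible on $\mathbf R^{2n}$. Put
$$(u|v)_G=\sum_j(\chi_ju|\chi_jv)_{G_j}.$$
Then (2.2) holds. By (2.1), errors that are $\mathcal O(h^\infty)$ on $L^2$ remain so in the weighted norms.

*Change of chart.* Let $V$ be multiplication by $\chi_i'\chi_j'$, followed by passage from chart $i$ to chart $j$. Thus $Vv=c\cdot(v\circ\Theta)$, with $c\in C_0^\infty$ and $\Theta$ the transition map. We claim that
$$\|Vv\|_{G_j}\le C\|v\|_{G_i}.\tag{2.4}$$
The operator $e^{-G_j/h}TVT^*e^{G_i/h}$ differs from the bounded operator $TVT^*$ by a kernel dominated by
$$|(V\phi_{\rho'}|\phi_\rho)|\,e^{|G_i(\rho')-G_j(\rho)|/h}.$$
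This difference vanishes unless $\rho$ or $\rho'$ lies in a fixed compact set. Since $V^*$ has the same form as $V$, it suffices to treat $\rho'=(x',\xi')$ in a compact set.

Let $\omega\Subset X_i\cap X_j$ be a neighborhood of $\operatorname{supp}\chi_i'\chi_j'$ on which $\chi_i''=\chi_j''=1$. For $x'\notin\omega$ we have $\|V\phi_{\rho'}\|=\mathcal O(h^\infty)$, so this part of the kernel has Hilbert–Schmidt norm $\mathcal O(h^\infty)$.

For $x'\in\omega$, let $\kappa(\rho')=(x,\xi)$ be the same covector written in chart $j$. Then $G_i(\rho')=G_j(\kappa(\rho'))$ and $V\phi_{\rho'}=U_{\kappa(\rho')}f$, where
$$f(s)=c(x+\sqrt hs)\,\phi(S)\,e^{i\xi'\cdot(S-\Theta'(x)s)/\sqrt h},\qquad S=\frac{\Theta(x+\sqrt hs)-\Theta(x)}{\sqrt h}.$$
On the support of $f$ we have $|S|\asymp|s|$, the derivatives of $S$ are bounded, and the phase is $\mathcal O(\langle s\rangle^2)$ with all its derivatives. So $f$ is bounded in $\mathcal S$. As $\kappa$ preserves volume, Lemma 2.2 proves (2.4).

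*Proof of (i).* Modulo $\mathcal O(h^\infty)$ we have $R\chi_i=\chi_i'\mathrm{Op}(r_i)\chi_i$ in chart $i$, with $r_i\in S(1)$. Summing over $i$ and using (2.4) and the Euclidean case, we obtain
$$\|\chi_j'Ru\|_{G_j}\le C\|u\|_G.\tag{2.5}$$
Applied to $\chi_jR$, this gives (i).

*Proof of (ii).* On $\mathbf R^{2n}$ let $\ell_j=b_j+ia_j=\chi_j''\ell+1-\chi_j'$. Then $b_j\ge0$ and $b_j/2+H_{a_j}G_j\ge\lambda$. Over $\operatorname{supp}\chi_j'$ this follows from the hypothesis, and elsewhere from $b_j\ge1$ and $|\nabla G_j|\le\sqrt h$. Since $\ell_j=\ell$ over a neighborhood of $\operatorname{supp}\chi_j$,
$$\chi_jL=\mathrm{Op}(\ell_j)\chi_j+h\chi_j'R_j+\mathcal O(h^\infty),\qquad R_j\in\Psi^0.$$
Apply the Euclidean case to $\chi_ju$, bound the remainder by (2.5), and sum over $j$. $\square$

## 3 Averaging along the Hamilton flow

In this section $\ell=b+ia$ satisfies
$$b\ge0,\qquad\ell-1\in C_0^\infty(T^*X),\tag{3.1}$$
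together with one of the following conditions.

* (A′) No complete trajectory of $H_a$ lies in $b^{-1}(0)$.
* (B′) The functions $H_a^jb$, $0\le j\le k$, have no common zero.

We set $\delta=1$ or $k/(k+1)$ accordingly. The flow $\Phi_t=\exp(tH_a)$ is complete, and is the identity outside $E=\operatorname{supp}(\ell-1)$. For $0<\mu\le1$ and $\tau>0$, put
$$\beta=\min(b,\mu),\qquad\langle\beta\rangle_\tau=\frac1\tau\int_0^\tau\beta\circ\Phi_t\,dt.$$
The next lemma is a truncated counterpart of [Sj, Proposition 3.2].

**Lemma 3.1.** *There is $c>0$ such that $\langle\beta\rangle_\tau\ge c\mu$ on $T^*X$ in the following situations:*

* *under (A′), for $\mu=1$ and some fixed $\tau$;*
* *under (B′), for $\mu=\tau^k$ and all sufficiently small $\tau$.*

**Proof.** Under (A′), every forward trajectory meets $\{b>0\}$. Otherwise its limit set would contain a complete trajectory in the compact set $b^{-1}(0)$. The open sets $\{\langle\beta\rangle_\tau>0\}$ therefore increase to $T^*X$ as $\tau\to\infty$, and one of them contains $E$. Outside $E$ the average equals $1$.

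Under (B′), let $\sigma=\tau/(k+1)$. For $j\le k$, the $j$th forward difference of $t\mapsto b(\Phi_t\rho)$ at $0$, with step $\sigma$, equals $\sigma^j(H_a^jb(\rho)+\mathcal O(\sigma))$, uniformly in $\rho$. Since $\sum_0^k|H_a^jb|\ge1/C$, it follows that $\max_{0\le i\le k}b(\Phi_{i\sigma}\rho)\ge\tau^k/C$. Hence
$$\sum_{i=0}^k\beta\circ\Phi_{i\sigma}\ge\mu/C\quad\text{on }T^*X.$$
Compose with $\Phi_t$ and integrate over $0\le t\le\sigma$. $\square$

The constants can be kept under small smooth perturbations of $\ell$, supported in a fixed compact set, that preserve $b\ge0$. Indeed, they rest on a positive lower bound for $\langle\beta\rangle_\tau$ with $\tau$ fixed, or for $\sum_0^k|H_a^jb|$. The same uniformity then holds in Propositions 3.2 and 4.1.

**Proposition 3.2.** *Let $0<\lambda\le M'(h\ln\frac1h)^\delta$, with $M'$ fixed and $h$ small. There is an admissible $G$ such that*
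$$b/2+H_aG\ge\lambda\ \text{ a.e.},\qquad|G|\le C\lambda^{1/\delta},$$
*where $C$ is independent of $M'$.*

**Proof.** Define $G$ by (1.3), with $0<\epsilon\le1/2$ and with $\mu,\tau$ as in Lemma 3.1. It is supported in $E$. By (1.4), $\beta$ is Lipschitz with $|\nabla\beta|\le C\sqrt\mu$. Therefore
$$|G|\le\epsilon\mu\tau,\qquad|\nabla G|\le C\epsilon\tau\sqrt\mu.$$
Differentiating (1.3) along the flow gives $H_aG=\epsilon(\langle\beta\rangle_\tau-\beta)$. Since $\epsilon\beta\le b/2$,
$$b/2+H_aG\ge c\epsilon\mu.$$
We now choose the parameters so that $c\epsilon\mu=\lambda$.

Under (A′), take $\epsilon=\lambda/c$. Then $G$ and $\nabla G$ are $\mathcal O(\lambda)$.

Under (B′), take $\epsilon=1/2$ and $\tau^k=\mu=2\lambda/c$. Then
$$|G|\le C\lambda^{1+\frac1k},\qquad|\nabla G|\le C\lambda^{\frac12+\frac1k}=\mathcal O_{M'}\big((h\ln\tfrac1h)^{\frac12+\frac1{2k+2}}\big).$$
Thus (2.1) holds, with $\gamma=1/4$ in the first case and $\gamma=1/(2k+3)$ in the second. $\square$

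## 4 The resolvent estimates

**Proposition 4.1.** *Let $L,Q\in\Psi^0$. Suppose that the principal symbol of $L$ satisfies (3.1) and either (A′) or (B′). There is $C_0$ such that, for every $C_1$ and all $h$ small enough depending on $C_1$,*
$$\|u\|\le\frac{C_0}{h^\delta}\exp\Big(\frac{C_0}h|\zeta|^{1/\delta}\Big)\|(L-\zeta Q)u\|,\qquad|\zeta|\le C_1(h\ln\tfrac1h)^\delta.$$

**Proof.** With $G$ from Proposition 3.2, Proposition 2.1 gives
$$\Re((L-\zeta Q)u|u)_G\ge(\lambda-Ch-C|\zeta|)\|u\|_G^2,$$
where $C$ does not depend on $\lambda$. Choose $\lambda=(C+1)h^\delta+C|\zeta|$. Then $h^\delta\|u\|_G\le\|(L-\zeta Q)u\|_G$. Now use (2.2) and $\sup|G|\le C'(h+|\zeta|^{1/\delta})$. $\square$

We turn to the theorems, and assume after a translation that $z_0=0$. Their hypotheses are unchanged when $P$ is replaced by $P^*$. It therefore suffices to prove (1.1) and (1.2) as a priori estimates on $C_0^\infty(X)$. The estimate for $P-z$ then gives injectivity and closed range, and the one for $P^*-\bar z$ gives dense range.

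Let $\chi\in C_0^\infty(T^*X;[0,1])$ equal $1$ near $K$, and let $g\in C_0^\infty(T^*X)$. For small $w\in\mathbf C$ put
$$q_w=g+\frac{\overline{p-w}}{\chi+|p-w|^2},\qquad\ell_w=q_w(p-w)=g(p-w)+\frac{|p-w|^2}{\chi+|p-w|^2}.\tag{4.1}$$
The denominator does not vanish. Outside a compact set, $q_w=1/(p-w)$ and $\ell_w=1$. Ellipticity and $0\notin\Sigma_\infty(p)$ show that $q_w$ is bounded in $S(1/m)$, respectively $S^{-m}_{1,0}$. Hence
$$Q_w=\mathrm{Op}(q_w),\qquad L_w=Q_w(P-w)$$
belong to $\Psi^0$ uniformly in $w$, and $L_w$ has principal symbol $\ell_w$. We write $\ell=\ell_0=b+ia$.

**Proof of Theorem 1.2.** Take $g=\chi$, supported where $\Re p\ge0$.

For small $z$ with $\Re z\le0$ we have $\Re\ell_z\ge|\Re z|$. The first term of $\ell_z$ in (4.1) gives this where $\chi=1$, and the second gives it elsewhere. Proposition 2.1 with $G=0$ yields
$$(|\Re z|/2-Ch)\|u\|\le C\|(P-z)u\|.$$
This proves (1.2) for $\Re z\le-C'h^\delta$, with $C'$ a fixed large constant.

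Next, $b^{-1}(0)=K$, and near $K$ we have $a=\Im p$ and $b\ge\Re p\ge0$. So (A) implies (A′). Also (B) implies (B′), because if $b=\mathcal O(t^{k+1})$ along a trajectory, then so is $\Re p$.

For small $w\in i\mathbf R$, the symbol $\ell_w$ is a small perturbation of $\ell$ satisfying (3.1). Taking $w=i\Im z$, we may therefore apply Proposition 4.1 uniformly to
$$L_w-(\Re z)Q_w=Q_w(P-z).$$
Since $Q_w$ is bounded, this gives (1.2) for $-C'h^\delta\le\Re z<C_1(h\ln\frac1h)^\delta$. $\square$

Theorem 1.1 requires another choice of $g$. Multipliers of the following kind are used in [DSZ, Sj, Xi]. We construct one by Taylor's formula, using values omitted by $p$ to make the local signs agree.

**Lemma 4.2.** *There is $g\in C_0^\infty(T^*X)$ such that $\Re(gp)\ge0$ everywhere and $g\ne0$ on $K$.*

**Proof.** Cover $K$ by finitely many coordinate neighborhoods $U=\{|s|<r,\ |y|<r\}$, with $(s,y)\in\mathbf R\times\mathbf R^{2n-1}$, in each of which
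$$e^{-i\theta}p=s+if(s,y)$$
for a constant $\theta$ and a real function $f$. Choose $w_\nu\to0$ outside $\Sigma(p)$, and write $e^{-i\theta}w_\nu=s_\nu+it_\nu$. For large $\nu$, the function $f(s_\nu,y)-t_\nu$ has no zero, so its sign is independent of $y$.

Pass to a subsequence, and replace $(\theta,s,f)$ by $(\theta+\pi,-s,-f)$ where necessary, so that this sign is positive for every $U$ and $\nu$. Then
$$f_0(y):=f(0,y)\ge0,\qquad e^{-i\theta}(p-w_\nu)\notin-i[0,\infty)\ \text{ on }U.\tag{4.2}$$
Write $f=f_0+sf_1$ and put $g_U=-ie^{-i\theta}(1-if_1)$. We get
$$g_Up=(1-if_1)f_0-i(1+f_1^2)s,$$
so $\Re(g_Up)=f_0\ge0$. On $K\cap U$ we have $s=f_0=0$ and hence $df_0=0$. Therefore $g_U\,dp=-i(1+f_1^2)\,ds$ there.

At $\rho\in K\cap U\cap U'$, the forms $ds$ and $ds'$ have the same kernel as $dp$, so they are proportional. We claim that the factor is positive. If not, take a short arc through $\rho$ on which $s$ increases through $0$ and $s'$ decreases through $0$.

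For large $\nu$, the function $e^{-i\theta}(p-w_\nu)$ passes along this arc from the left half-plane to the right one, and by (4.2) it avoids $-i[0,\infty)$. The net change of $\arg(p-w_\nu)$ along the arc is therefore negative. The same reasoning in $U'$ shows that it is positive, a contradiction.

Now take $g=\sum\chi_Ug_U$, where $0\le\chi_U\in C_0^\infty(U)$ and $\sum\chi_U>0$ on $K$. Then $\Re(gp)\ge0$, and the claim shows that $g\,dp\ne0$ on $K$. $\square$

**Proof of Theorem 1.1.** Use this $g$ in (4.1), and let $q=q_0$. Then $\ell=qp$ satisfies (3.1), $b^{-1}(0)=K$, and $q\ne0$ on $K$. Since $L_0-zQ_0=Q_0(P-z)$, Proposition 4.1 gives (1.1) once we have checked (A′) or (B′).

*(A) implies (A′).* Suppose that $\Gamma:\mathbf R\to K$ is a trajectory of $H_a$, and let $\theta=\theta(\Gamma(0))$. On $K$ we have $db=0$, so $q\,dp=i\,da$. Hence $H_{\Re(e^{-i\theta}p)}=cH_a$ on $K$, where $c=\Re(ie^{-i\theta}/q)$ is smooth and bounded near $K$. Solve $\dot\sigma=c(\Gamma(\sigma))$ with $\sigma(0)=0$. Then $\Gamma\circ\sigma$ is a complete integral curve of $H_{\Re(e^{-i\theta}p)}$ contained in $K$, contrary to (A).

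*(B) implies (B′).* (Compare [Hö, Section 27.2].) Suppose that $H_a^jb(\rho)=0$ for $0\le j\le k$. Then $\rho\in K$ and $da(\rho)\ne0$. Choose coordinates $(t,y)$ centered at $\rho$ in which $H_a=\partial_t$. Give $t$ the weight $1$, and each $y_i$ the weight $r=(k+1)/2\ge1$. Define the order of a function as the least weight of a monomial in its Taylor series at $\rho$.

We have $b(t,0)=\mathcal O(|t|^{2r})$, and $\nabla b(t,0)=\mathcal O(|t|^r)$ by (1.4). So $b$ has order at least $2r$. A coordinate derivative lowers the order by at most $r$. Thus the coefficients of $H_b$ have order at least $r$, and $H_b$ does not lower the order. It follows that $H_\ell=H_b+i\partial_t$ lowers it by at most $1$, whence
$$H_\ell^jb(\rho)=0,\qquad0\le j\le k.$$
Near $\rho$ we have
$$\bar p=(2b-\ell)/\bar q,\qquad H_p=q^{-1}H_\ell+\ell H_{1/q},\qquad H_\ell\ell=0.$$
By induction, $H_p^j\bar p$ lies in the ideal generated by $\ell,b,H_\ell b,\dots,H_\ell^jb$. It therefore vanishes at $\rho$ for all $j\le k$, contrary to (B). $\square$

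## 5 An example

On the circle, consider the standard model $P=h\partial_x+V(x)$ (compare [BM, Sj]). Let $V\ge0$ vanish only at $0$, with $V=x^k$ nearby and $k$ even. Case (B) of both theorems applies at $z_0=0$.

For real $z$ with $h^\delta\le z\ll1$, set $x=z^{1/k}s$ and $\eta=h/z^{1/\delta}$. Then $P-z=z(\eta\partial_s+s^k-1)$. Take
$$u=\psi(s)\exp\Big(\frac1\eta\Big(s-\frac{s^{k+1}}{k+1}\Big)\Big),$$
where $\psi\in C_0^\infty((0,2))$ equals $1$ near $s=1$, the strict maximum of the exponent. Then $\|(P-z)u\|\le Cz\eta\,e^{-1/(C\eta)}\|u\|$, and $z\eta\le h^\delta$. Wherever the resolvent exists, we conclude that
$$\|(z-P)^{-1}\|\ge\frac1{Ch^\delta}\exp\Big(\frac{z^{1/\delta}}{Ch}\Big).$$
So both exponents in (1.1) are sharp.

We finish with the two misprints in Theorem 1.2 of the arXiv version of [Sj]. In case (B), the power of $(\Re z)_+$ is printed as $k/(k+1)$. The power $(k+1)/k$ in (1.2) gives a stronger bound, and is the one in Proposition 4.1 of that paper.

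In case (A), the positive part of $\Re z$ is omitted, but it is needed. Take $P=h\partial_x+V-h$, where $V\ge0$ is not identically zero and vanishes on an interval of length $\pi$. The resolvent norm at $z=-h$ is then at least $1/h$, which exceeds $C_0e^{-C_0}/h$ for every $C_0$.
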